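# Explicit $G_2$ Cones from the $N=4$ Sigma Model: Three Arbitrary Stacks of D6-Branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit metrics of holonomy $G_2$ on circle quotients $X_7=X_8/U(1)$ of toric hyper-Kähler cones. For every triple of positive integers $(n_1,n_2,n_3)$ we obtain a $G_2$ cone with three loci of $A_{n_i-1}$ singularities. The metrics previously known on these spaces are cones on twistor spaces and require two of the $n_i$ to coincide. In particular, for the $A_1$ Cartan charges we obtain the $G_2$ cone on an $S^2$ bundle over $\mathbf{WCP}^2_{1,2,1}$ proposed by Belhaj. When the $n_i$ are distinct and obey the triangle inequalities, we find two non-isometric $G_2$ cones on the same space.

## 1 Introduction

In M-theory on a space of holonomy $G_2$, non-abelian gauge fields come from ADE singularities in codimension four, and chiral fermions come from conical points [1,2]. A cone has holonomy in $G_2$ exactly when its link is nearly Kähler. Local models of chiral matter therefore require compact nearly Kähler six-orbifolds.

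Acharya and Witten [2] looked for these among circle quotients of hyper-Kähler cones $X_8$. If the circle lies in the R-symmetry group, the link is the twistor space of a self-dual Einstein orbifold [3], and the metric follows from [4]; see also [5]. For other circles the metric has to be found separately. It is not inherited from $X_8$: the quotient metric on $\mathbf H^2/U(1)$ is not even Ricci-flat.

Our work is motivated by two proposals of this second kind.

(1) Belhaj [6] used Cartan matrices as sigma model charges and divided by a circle acting on cotangent fibres. For $A_1$ he claimed $G_2$ holonomy for the cone on an $S^2$ bundle over $\mathbf{WCP}^2_{1,2,1}$, without constructing a metric.

(2) Berglund and Brandhuber [7, eq. (27)] proposed quotients $Y_n$ of $SU(3)$ by a two-torus as links for three intersecting stacks of $n_1,n_2,n_3$ D6-branes. They obtained a metric from the twistor construction when two of the $n_i$ agree, and observed that this fails when all three differ.

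Later work on nearly Kähler geometry includes the cohomogeneity one examples of Foscolo and Haskins [8], Madnick's local theory in cohomogeneity two [9], and Zhou's gluing construction of compact examples [10]. Zhou also announces metrics on the two-stack links $\mathbf{WCP}^3_{a,a,b,b}$ for $a/b$ near one. To our knowledge, the only metrics known on $Y_n$ are the twistor ones, which have $n=(n_1,n_1,n_3)$ up to order, with $n_3<2n_1$.

We prove the following result. The orbifold $Y_n$ is defined in (2.2).

**Theorem.** *For all positive integers $n_1,n_2,n_3$, the cone on $Y_n$ carries an $SU(2)\times U(1)$-invariant metric with holonomy equal to $G_2$. Moreover:*

(a) *If the largest $n_i$ occurs only once, such a metric is given by (3.2) and (3.11). Its link is not a twistor space.*

(b) *If the smallest $n_i$ occurs only once and the strict triangle inequalities hold, the same formulas with hyperbolic functions give such a metric. Its link is not a twistor space. When the $n_i$ are distinct, it is not isometric to the metric in* (a).

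If the largest $n_i$ is repeated, existence is the known twistor case. Proposal (1) is the case $n=(1,2,1)$, which lies outside the twistor range.

The proof has two steps. We first solve the nearly Kähler equations locally in terms of a binary cubic form. We then show that the solution closes up on $Y_n$. Section 2 describes the sigma model quotients, sections 3 and 4 carry out the two steps, and section 5 is a discussion.

## 2 Sigma model description of the quotients

Consider the $N=4$ $U(1)$ model with three hypermultiplets. Exchanging the two scalars of a hypermultiplet reverses its charge, so we may take all charges positive. We take them to be $(r,s,s)$. The $A_1$ Cartan charges $(1,-2,1)$ correspond to $r=2$, $s=1$.

After rescaling, the scalars form two vectors $\Phi,\Psi\in\mathbf C^3$ of equal charges, and the D-terms are
$$|\Phi|^2-|\Psi|^2=\xi_{FI},\qquad \Phi\cdot\bar\Psi=0. \tag{2.1}$$
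For $\xi_{FI}>0$ the moduli space is $T^*\mathbf{WCP}^2_{r,s,s}$, with $\Psi$ along the fibres. For $\xi_{FI}=0$ it is a hyper-Kähler cone $X_8$.

On the link, $(\Phi,\Psi,\overline{\Phi\times\Psi})$ are the columns of a matrix in $SU(3)$. Keeping its last two rows identifies $SU(3)$ with
$$\Sigma=\{\psi\in\mathbf C^{2\times3}:\psi\psi^\dagger=1\}.$$
The group $SU(2)$ acts on the left, and $T^3$ rotates the columns $\psi_i$ by phases $e^{it_i}$. We set
$$T_n=\{e^{i(n_1t_1+n_2t_2+n_3t_3)}=1\}\subset T^3,\qquad Y_n=\Sigma/T_n. \tag{2.2}$$
The group $SU(2)\times U(1)$, with $U(1)=T^3/T_n$, acts on $Y_n$. We will use the following points.

(1) The action of $T_n$ is free except where a column $\psi_i$ vanishes, and there the stabiliser is $\mathbf Z_{n_i}$. So $Y_n$ has $A_{n_i-1}$ singularities along three disjoint spheres $S_i$. These spheres are the fixed set of $U(1)$.

(2) If $\gcd(n_1,n_2,n_3)=1$, then $T_n$ is connected, and $Y_n$ is a simply connected orbifold with $b_2=2$. In general $Y_n$ is a quotient of such a space by a finite subgroup of $U(1)$. We assume $\gcd=1$ from now on.

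(3) The gauge circle acts on the columns with weights $(s,s,-r-s)$. It lies in $T_n$ if $n_3$ is the smallest $n_i$ and $(r,s)\propto(n_1+n_2-n_3,\,n_3)$. Thus every cone on $Y_n$ has the form $X_8/U(1)$.

(4) The circle rotating the cotangent fibres has weights $(0,1,-1)$. The quotient of $X_8$ by it is the cone on the $S^2$ bundle
$$\mathbf P(T^*\mathbf{WCP}^2_{r,s,s})=Y_{(r,s,s)}.$$

(5) The R-symmetry circle has weights $(1,-1,0)$ and gives $n\propto(r+s,r+s,2s)$. These are the twistor spaces of [2,3,7]. They include every $n$ whose largest entry is repeated.

## 3 Nearly Kähler structures from a binary cubic

An $SU(3)$ structure $(\omega,\Omega)$ is nearly Kähler if
$$d\omega=3\,{\rm Re}\,\Omega,\qquad d\,{\rm Im}\,\Omega=-2\,\omega^2. \tag{3.1}$$

### 3.1 The reduced equations

Let $e^a$ be left-invariant forms on $SU(2)$ with $de^1=e^2\wedge e^3$ and cyclically. Let $\chi$ be an angle, and let $\alpha,\beta$ be coordinates on a surface.

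We identify $x\in\mathbf R^3$ with the one-form $x_1e^1+x_2e^2+x_3\,d\chi$, so that the wedge product becomes the cross product. Given a one-form $A$ on the surface, put
$$Rx=(-x_2,x_1,0),\qquad E=e^3+A,\qquad Dx=dx+A\wedge Rx .$$
The exterior derivative of the one-form $x$ is then $Dx+Rx\wedge E$.

Take positive functions $c,\Lambda,p,q$ on the surface, independent vector functions $u,v,w$, and a constant $\kappa>0$. Our orthonormal coframe is
$$\xi_1=\frac{\Lambda\,d\alpha}{p},\quad \xi_2=\frac{\Lambda\,d\beta}{q},\quad \eta_1=\frac{\kappa p\,u}{\Lambda},\quad \eta_2=\frac{\kappa q\,v}{\Lambda},\quad \eta_0=\frac{\kappa w}{c},\quad \zeta=cE. \tag{3.2}$$
With $\Theta=d\alpha\wedge u+d\beta\wedge v$, the $SU(3)$ structure is
$$\omega=\kappa(\Theta+w\wedge E),\qquad \Omega=(\xi_1+i\eta_1)\wedge(\xi_2+i\eta_2)\wedge(\eta_0+i\zeta). \tag{3.3}$$
We also regard $\Theta$ as a vector-valued one-form on the surface. The Hodge star there is $*d\alpha=(p/q)d\beta$, $*d\beta=-(q/p)d\alpha$. Put $S=cpq\,(u\times v)/\Lambda^2$.

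**Lemma 1.** *The structure (3.3) is nearly Kähler if*
$$3\kappa^2\,S\cdot w=c^2w_3, \tag{3.4}$$
$$Dw=R\Theta+3c*\Theta, \tag{3.5}$$
$$D\Theta=(dA+3\,\xi_1\wedge\xi_2/c)\,w, \tag{3.6}$$
*and the first two components of the following equation hold:*
$$DS=4\,\Theta\times w-R(*\Theta\times w)/c. \tag{3.7}$$

*Proof.* We have
$${\rm Re}\,\Omega=(\xi_1\xi_2-\eta_1\eta_2)\eta_0+\kappa c*\Theta\wedge E,\qquad {\rm Im}\,\Omega=(c\,\xi_1\xi_2-\kappa^2S)\wedge E-\kappa^2(*\Theta\times w)/c .$$
Equations (3.4), (3.5), (3.6) are the parts of $d\omega=3\,{\rm Re}\,\Omega$ with zero, one and two legs along the surface.

By the torsion decomposition of [11], that equation implies
$$\Xi:=d\,{\rm Im}\,\Omega+2\omega^2=\tau\wedge\omega=-*_6\tau$$
for a primitive $(1,1)$-form $\tau$. It also implies that $\Xi$ is closed.

Equation (3.7) is the vanishing of the part of $\Xi$ containing $E$. Let $K=\partial_\chi$. The first two components of (3.7) give $\iota_K\Xi=\xi_1\wedge\xi_2\wedge\sigma$ with $\sigma$ in the span of $e^1,e^2$. This form is closed, so $R\sigma=0$ and $\sigma=0$.

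Hence $K^\flat\wedge\tau=0$. A $(1,1)$-form with this property is a multiple of $K^\flat\wedge JK^\flat$, and primitivity forces $\tau=0$. ∎

### 3.2 The solution

Fix $\alpha_3<\alpha_2<\alpha_1<\alpha_3+\pi$, and let $\mathcal R$ be the rectangle $\alpha_3\le\beta\le\alpha_2\le\alpha\le\alpha_1$. Put
$$\varphi=\frac{\alpha+\beta}2,\qquad y=\tan\frac{\alpha-\beta}2,\qquad \Gamma=1+y^2,\qquad \Delta=\prod_{i<i'}\sin(\alpha_i-\alpha_{i'}).$$
Define a cubic polynomial by
$$Q(t)=\prod_i\big(\sin(\varphi-\alpha_i)+t\cos(\varphi-\alpha_i)\big)=P_0+3P_1t+3P_2t^2+P_3t^3. \tag{3.8}$$
Its polarisations at $t=\pm y$ are
$$a=Q(y),\qquad b=Q(-y),\qquad k=P_0+P_1y-P_2y^2-P_3y^3,\qquad l=P_0-P_1y-P_2y^2+P_3y^3. \tag{3.9}$$
We also write
$$a'=Q'(y)=\frac{3(a-k)}{2y},\qquad b'=Q'(-y)=\frac{3(l-b)}{2y}.$$
Note that $a=\Gamma^{3/2}\prod\sin(\alpha-\alpha_i)\le0$ and $b=\Gamma^{3/2}\prod\sin(\beta-\alpha_i)\ge0$.

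Let $W=P_0P_2+y^2(P_1P_3-3P_2^2+y^2P_3^2)$. Equivalently,
$$W=(a-ya')P_2+\tfrac13y^2P_3a'=(b+yb')P_2+\tfrac13y^2P_3b'=\frac{2al+2bk-ab-3kl}{8y^2}. \tag{3.10}$$

It is convenient to specify a vector $x$ through its shear $\hat x=x+x_3B$, with $B$ as below. The solution is
$$\begin{aligned}
&p=\sqrt{-a},\quad q=\sqrt b,\quad c=\tfrac12\sqrt\Gamma,\quad \Lambda^2=\tfrac12\Gamma^2yP_3,\quad \kappa=\frac1{4\Delta},\\
&A=-\frac{\sqrt\Gamma}{2y}\Big(\frac qp\,d\alpha+\frac pq\,d\beta\Big),\qquad B=\frac1y\big(\sqrt\Gamma P_0,\ pq,\ 0\big),\\
&\hat u=\Big(-\frac{3\Gamma P_3(l+b)}{2y},\ \ \frac{3\Gamma^{3/2}P_3\,k}{y}\,\frac qp,\ \ \sqrt\Gamma\,b'\Big),\\
&\hat v=\Big(-\frac{3\Gamma P_3(a+k)}{2y},\ \ -\frac{3\Gamma^{3/2}P_3\,l}{y}\,\frac pq,\ \ \sqrt\Gamma\,a'\Big),\\
&\hat w=\Big(-\frac{3\sqrt\Gamma\,pq\,P_2}{y},\ \ \frac{3\Gamma W}{y},\ \ 3pq\Big).
\end{aligned} \tag{3.11}$$

**Proposition 2.** *These data define a nearly Kähler structure over the part of the interior of $\mathcal R$ where $P_3>0$.*

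### 3.3 Verification

The formal substitution
$$\alpha\leftrightarrow\beta,\quad y\to-y,\quad a\leftrightarrow b,\quad k\leftrightarrow l,\quad pq\to pq,\quad q/p\leftrightarrow-p/q$$
preserves $A$ and $*$. It rotates $\Theta,w,B,S$ by $\pi$ about the third axis. So in (3.5) and (3.7) it suffices to check the coefficients of $d\alpha$.

With $\partial=\partial_\alpha$, the differentiation rules are $\partial y=\Gamma/2$ and
$$\begin{aligned}
&\partial(P_0,P_1,P_2,P_3)=\tfrac12(3P_1,\ 2P_2-P_0,\ P_3-2P_1,\ -3P_2),\\
&2y\,\partial(a,k,l,b)=\big(3a-3\Gamma k,\ (2+y^2)k-2\Gamma l,\ (1+2y^2)l-\Gamma b,\ 3y^2b\big).
\end{aligned} \tag{3.12}$$
They give $\partial b'=\frac12(yb'-3b)$ and $\partial(pq)=-\frac12\Gamma a'q/p$. They also give
$$\begin{aligned}
(DB)_1&=\tfrac12\sqrt\Gamma\,\big[(3P_2-yP_3)\,d\alpha-(3P_2+yP_3)\,d\beta\big],\\
(DB)_2&=-\tfrac12\Gamma\big[\tfrac qp(3P_2+2yP_3)\,d\alpha+\tfrac pq(3P_2-2yP_3)\,d\beta\big].
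\end{aligned} \tag{3.13}$$

**Equation (3.5).** The third component is the formula for $\partial(pq)$. The first two components then read
$$D\hat w-w_3DB=R\hat\Theta-\Theta_3RB+3c*\hat\Theta .$$
The first, divided by $\sqrt\Gamma q/p$, is
$$\frac3{2y}\Big[\Gamma a'P_2+a(P_3-2P_1)-\frac{aP_2}y\Big]+\frac{3\Gamma W}{2y^2}+\frac32a(3P_2-yP_3)=\frac{3\Gamma P_3(3a-k)}{4y}-\frac{ab'}y .$$
The difference of the two sides is $\frac{3\Gamma}{2y^2}\big[W-(a-ya')P_2-\frac13y^2P_3a'\big]$, which vanishes by (3.10).

The second, divided by $3\Gamma$, is
$$\frac{\partial W}y+\frac{y^2-1}{2y^2}W+\frac b2\Big(\frac{P_2}{y^2}+3P_2+2yP_3\Big)=\frac{P_3(3\Gamma l-l-b)}{2y}-\frac{b'P_0}{3y}.$$
The second expression in (3.10) gives
$$\partial W=b\big[\tfrac12(1-y^2)P_3-P_1\big]+b'\big[\tfrac12\Gamma P_2-yP_1+(\tfrac56y+\tfrac12y^3)P_3\big].$$
Using $l=b+\frac23yb'$, both sides become
$$\frac{1+3y^2}{2y}P_3b+b'\Big[\big(\tfrac23+y^2\big)P_3-\frac{P_0}{3y}\Big].$$

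**Equation (3.6).** We list coefficients of $d\alpha\wedge d\beta$. The coefficient of $pq\,dA$ is $y\sqrt\Gamma(P_3-3P_1)$. Hence
$$pq\,(dA+3\xi_1\wedge\xi_2/c)=y\sqrt\Gamma\,F,\qquad F=(4+3y^2)P_3-3P_1 .$$
The third component of (3.6) is $\partial_\alpha(\sqrt\Gamma a')-\partial_\beta(\sqrt\Gamma b')=3y\sqrt\Gamma F$, which follows from (3.12). The other two then read
$$d\hat\Theta+A\wedge R\hat\Theta-DB\wedge\Theta_3=(dA+3\xi_1\wedge\xi_2/c)\,\hat w .$$

In the first component, the three terms on the left, divided by $3\Gamma$, are
$$6P_1P_2-(5+3y^2)P_2P_3+\frac{\Gamma P_0P_3}{y^2},\qquad -\frac{\Gamma P_3(P_0-y^2P_2)}{y^2},\qquad -(3P_1+y^2P_3)P_2 .$$
Their sum is $-FP_2$, as required.

In the second component, the three terms, multiplied by $pq\,\Gamma^{-3/2}$, are
$$\frac3{2y}\Big[\Gamma P_3\Big(la'-kb'-\frac{2ab}y\Big)+yP_3(al+bk)-3P_2(al-bk)\Big],$$
$$\frac{3P_3}{4y^2}(2ab+al+bk),\qquad \frac3{4y}\big[3P_2(al-bk)+2yP_3(2ab-al-bk)\big].$$
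Their sum is
$$12P_3W+\tfrac94\big[P_3(al+bk-2kl)-P_2(al-bk)/y\big].$$
Insert $8y^3P_3=a-3k+3l-b$ and $8y^2P_2=a-k-l+b$. The square bracket becomes $2W(l-k)/y=4W(y^2P_3-P_1)$. So the sum is $3FW$, as required.

**Equation (3.7).** Introduce the coefficients of the Hessian of the cubic,
$$h_+=al-k^2,\qquad h_-=kb-l^2,\qquad h_0=ab-kl .$$
They satisfy
$$ah_-+lh_+=kh_0,\qquad kh_-+bh_+=lh_0, \tag{3.14}$$
and
$$2y\,\partial(h_+,h_-,h_0)=\big((4+2y^2)h_+-\Gamma h_0,\ (2+4y^2)h_-,\ \Gamma(3h_0-2h_-)\big).$$
Put
$$M_1=2ah_-+3bh_+-3kh_--bh_0,\qquad M_2=2bh_++3ah_--3lh_+-ah_0 .$$
The shear does not change determinants or the first two components of cross products. Writing $U=u\times w$ and $V=v\times w$, we find
$$S_1=\frac{9\sqrt\Gamma(ah_-+bh_+)}{2y^3},\qquad S_2=\frac{9pq\,h_0}{2y^3},$$
$$U_1=\frac{9\Gamma^{3/2}M_1}{16y^4},\quad U_2=\frac{9\Gamma pq(h_0-2h_-)}{8y^4},\quad V_1=-\frac{9\Gamma^{3/2}M_2}{16y^4},\quad V_2=\frac{9\Gamma pq(2h_+-h_0)}{8y^4}.$$
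The $d\alpha$ coefficients of $(DS)_1$ and $(DS)_2$ are
$$\frac{9\sqrt\Gamma}{4y^4}\big(\Gamma M_1-2bh_++bh_0\big),\qquad \frac{9\Gamma}{8y^4}\,\frac qp\,\big(2ah_--2bh_+-3(a-k)h_0\big).$$
The first equals $4U_1-\frac{q}{pc}V_2$. The second equals $4U_2+\frac q{pc}V_1$ by (3.14). These are the first two components of (3.7).

**Equation (3.4).** We use $U_1V_2-U_2V_1=w_3\det(u,v,w)$. By (3.14),
$$M_1(2h_+-h_0)+M_2(h_0-2h_-)=-(a-3k+3l-b)(h_0^2-4h_+h_-).$$
The discriminant of $Q$ is $\Delta^2$. Computing it in the basis $(1,\pm y)$ gives $-27(h_0^2-4h_+h_-)=(2y)^6\Delta^2$. Therefore
$$\det(u,v,w)=4\Delta^2\,\Gamma^{5/2}\,yP_3. \tag{3.15}$$
This is (3.4), and it shows that $u,v,w$ are independent. Proposition 2 follows from Lemma 1. ∎

## 4 On the $G_2$ holonomy of $X_7=X_8/U(1)$

### 4.1 Choice of the parameters

Order the charges so that $n_2$ is the unique largest one. For $\{i,i',i''\}=\{1,2,3\}$ put $m_i=\frac12(n_{i'}+n_{i''}-n_i)$. Then $m_1,m_3>|m_2|$. Consider the equation
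$$\arccos(m_1/\rho)+\arccos(m_3/\rho)=\arccos(m_2/\rho). \tag{4.1}$$
The left side is smaller at $\rho=\max(m_1,m_3)$ and larger as $\rho\to\infty$, so there is a solution $\rho$.

Call the two terms on the left $d_1,d_3>0$, and set $\alpha_2-\alpha_3=d_1$ and $\alpha_1-\alpha_2=d_3$. Then
$$j_i:=\cos(\alpha_{i'}-\alpha_{i''})=m_i/\rho. \tag{4.2}$$
We have $n_3/\rho=2\cos\frac{d_3}2\cos(d_1+\frac{d_3}2)>0$, so $d_1+d_3/2<\pi/2$. Likewise $d_3+d_1/2<\pi/2$. Thus $|\varphi-\alpha_i|<\pi/2$ on $\mathcal R$, and $P_3=\prod\cos(\varphi-\alpha_i)$ is positive on the closed rectangle.

### 4.2 Coordinates on $Y_n$

The functions $x_i=z_i^2=1-|\psi_i|^2$ identify $\Sigma/(SU(2)\times T^3)$ with the triangle $x_i\ge0$, $\sum x_i=1$. We use the classical sphero-conical coordinates
$$x_i=\frac{(\lambda-\lambda_i)(\nu-\lambda_i)}{(\lambda_i-\lambda_{i'})(\lambda_i-\lambda_{i''})},$$
where $\lambda=\tan(\alpha-\alpha_2)$, $\nu=\tan(\beta-\alpha_2)$ and $\lambda_i=\tan(\alpha_i-\alpha_2)$.

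They map $\mathcal R$ onto the triangle. The edge $x_i=0$ is where $\alpha$ or $\beta$ equals $\alpha_i$. Three corners of $\mathcal R$ go to the vertices. The corner $\alpha=\beta=\alpha_2$ goes to an interior point of the edge $x_2=0$, which we call the focal point.

Let $\psi^0$ be the real matrix whose rows are the unit vectors along $(z_i/(\lambda-\lambda_i))$ and $(z_i/(\nu-\lambda_i))$. These rows form an orthonormal frame of $z^\perp$. Over the interior of the triangle we can write
$$\psi=\gamma\,\psi^0\,{\rm diag}(e^{it_1},e^{it_2},e^{it_3}),\qquad\gamma\in SU(2),$$
uniquely up to a common sign.

Put $\gamma^{-1}d\gamma=\sum e^aX_a$, with $X_1={\rm diag}(-i/2,i/2)$ and $X_3$ real. The joint sign of $X_2,X_3$ is fixed in section 4.3. With $\chi=\sum n_it_i/\rho$, the forms (3.3) become invariant, $T_n$-basic forms on a dense open subset of $\Sigma$.

On $\beta=\alpha_i$ the second row of $\psi^0$ is the $i$-th basis vector up to sign. On $\alpha=\alpha_i$ the same holds for the first row. So the stabiliser along the edge is generated by
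$$K_i=\pm X_1+\tfrac12(\partial_{t_{i'}}+\partial_{t_{i''}}-\partial_{t_i}),\qquad d\chi(K_i)=j_i,$$
with the upper sign on $\beta=\alpha_i$.

On that side $b=0$ and $\varphi-\alpha_i=(\alpha-\beta)/2$. Hence
$$u_1=-\Gamma b'(P_3+P_0/y)=-j_iu_3 .$$
Similarly $v_1=j_iv_3$ on $\alpha=\alpha_i$. We conclude that
$$\Theta\cdot K_i:=\pm\Theta_1+j_i\Theta_3\quad\text{pulls back to zero on the edge }x_i=0. \tag{4.3}$$

### 4.3 Smoothness

Call a function or one-form *even* if it is smooth on the closed triangle. Near the focal point this means that it is smooth and symmetric in $\alpha,\beta$. Note that $pq$ is $z_1z_2z_3$ times a positive even function.

Call a function *odd* if it is $pq$ times an even function. Call a one-form *odd* if $pq$ times it is even and pulls back to zero on the edges. Away from the focal point $y>0$, and (3.11) shows that
$$\Theta_1,\ \Theta_3,\ w_2\ \text{ are even},\qquad \Theta_2,\ A,\ w_1,\ w_3\ \text{ are odd}. \tag{4.4}$$

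Fix a boundary point, and let $I$ be the set of indices with $z_i=0$ there. Call a frame *adapted* if it is smooth in $z$ and, for each $i\in I$, its entries of $K_i$-weight $\pm1$ are odd in $z_i$ and its entries of weight $0$ are even in $z_i$. The frame $\psi^0$ is adapted away from the focal point.

**Lemma 3.** *If (4.4) holds in an adapted frame near a boundary point, then $\omega$ is smooth on $\Sigma$ over a neighbourhood of that point.*

*Proof.* Acting by $\exp(\tau_iK_i)$ extends the frame smoothly to complex variables $Z_i=z_ie^{i\tau_i}$, $i\in I$. Together with the group action this gives a submersion to $\Sigma$, so we may test smoothness after pulling back.

The pull-back adds $\pm d\tau_i$ to $e^1$, adds $j_id\tau_i$ to $d\chi$, and multiplies $e^2+ie^3$ by $e^{\pm i\tau_i}$. With $z_I=\prod_{i\in I}z_i$, the following forms are therefore smooth, the last for one choice of sign:
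$$x_i\,d\tau_i,\quad dx_i\wedge d\tau_i,\quad e^2\wedge e^3,\quad z_Ie^2,\quad z_Ie^3,\quad \frac{z_I}{z_i}\big(dz_i\wedge e^2\pm z_i\,d\tau_i\wedge e^3\big).$$
By (3.3) and (4.4), $\omega$ is a smooth form plus
$$\sum_{i\in I}\big(\varpi_i\wedge d\tau_i+f_i\,z_I\,d\tau_i\wedge e^3\big),$$
with $\varpi_i$ and $f_i$ even.

On the edge $x_i=0$, the form $\varpi_i$ pulls back to $\kappa\,\Theta\cdot K_i$. This vanishes by (4.3), so the first term is smooth.

At a generic point of that edge, $d\omega(\partial_{z_i},K_i,X_3)$ then tends to $f_iz_I/z_i$. By (3.1) the same quantity equals $3\kappa c\,(*\Theta\cdot K_i)(\partial_{z_i})$. This is a bounded multiple of the component of $\Theta\cdot K_i$ along the edge, so it tends to zero. Hence $x_i$ divides $f_i$, and the second term is smooth. ∎

It remains to treat the focal point, where $y=P_0=0$ and $P_1\ne0$. There
$$|B|^2=(\Gamma P_0^2-ab)/y^2$$
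is even and takes the value $9P_1^2>0$.

Rotate the frame so that the first axis points along $B$. Write $B\times x=B_1x_2-B_2x_1$. The new components of a vector $x$ are $B\cdot x/|B|$ and $B\times x/|B|$, and the new $A$ is $B\times DB/|B|^2$. We compute
$$B\cdot\hat w=\frac{3\Gamma pq}{y^2}(W-P_0P_2),\qquad B\times\hat w=\frac{3\sqrt\Gamma}{y^2}(\Gamma P_0W-abP_2),$$
$$B\cdot\hat\Theta=\frac{3\Gamma^{3/2}P_3}{y^2}(\mu-P_0\mu'),\qquad pq\,B\times\hat\Theta=\frac{3\Gamma P_3}{y^2}(\Gamma P_0\mu-ab\,\mu'),$$
where
$$\mu=bk\,d\alpha+al\,d\beta,\qquad \mu'=\tfrac12\big((l+b)\,d\alpha+(a+k)\,d\beta\big).$$
By (3.9), all four expressions in parentheses are symmetric and $O(y^2)$. The last one pulls back to zero on the edge.

By (3.13), $pq\,B\times DB$ is symmetric and pulls back to zero on the edge. Its only possible pole is a simple one at $y=0$, and the two contributions $\mp\frac32P_0^2P_2(d\alpha-d\beta)$ to the residue cancel. So (4.4) holds in the rotated frame.

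An adapted frame near the focal point is obtained by taking the first row along the projection of $(0,1,0)$ to $z^\perp$. This aligns the first axis with
$$C=\big((\psi^0_{12})^2-(\psi^0_{22})^2,\ \pm2\psi^0_{12}\psi^0_{22}\big).$$
With $G(t)=(t-\lambda_1)(t-\lambda_3)/(\lambda_1\lambda_3)$, we have
$$(\psi^0_{12})^2=-\frac{\nu\,G(\lambda)}{\lambda-\nu},\qquad (\psi^0_{22})^2=\frac{\lambda\,G(\nu)}{\lambda-\nu}.$$
Thus $C=(g_1,\,pq\,g_2)/y$ with $g_1,g_2$ even and analytic. We choose the sign of $X_2,X_3$ so that $g_2>0$.

Since $|C|=1-x_2$ has no pole, $g_1^2=P_0^2g_2^2$ at $y=0$. There $g_1$ and $P_0$ both have the sign of $\alpha_2-\varphi$, so $g_1=P_0g_2$. It follows that $B\cdot C$ is even and $B\times C$ is odd. The rotation from $B$ to $C$ therefore preserves (4.4), and Lemma 3 applies.

We have shown that $\omega$ is smooth on $\Sigma$. By (3.15), $\omega^3$ is a nonzero constant times
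$$\Gamma^{5/2}P_3\;y\,d\alpha\wedge d\beta\wedge e^1\wedge e^2\wedge e^3\wedge d\chi .$$
Here $y\,d\alpha\wedge d\beta$ is a nowhere vanishing even multiple of $dx_1\wedge dx_2$. The invariant volume form of $\Sigma$ is a constant times $dx_1dx_2\,e^1e^2e^3\,dt_1dt_2dt_3$. As $P_3>0$, the form $\omega$ is nondegenerate everywhere on $Y_n$.

The form ${\rm Re}\,\Omega=d\omega/3$ is smooth. By continuity, its quartic invariant [12] is everywhere a fixed nonzero multiple of $(\omega^3)^2$. It therefore defines a smooth almost complex structure $J$. The tensor $\omega(\cdot,J\cdot)$ is nondegenerate, and it is positive on a dense set, so it is a metric. Thus $Y_n$ is a nearly Kähler orbifold.

### 4.4 The second metric

Replace $\alpha,\beta,\alpha_i$ by $i$ times themselves. Then $y\to iy$, $P_m\to i^{3-m}P_m$ and $\kappa\to i^{-3}\kappa$, while $a,k,l,b,pq$ are multiplied by $i^3$. The coframe (3.2) stays real. It is given by (3.11) with hyperbolic functions in place of circular ones, with $\Gamma=1-y^2$, and with $B$ replaced by $-B$.

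All the identities above persist by analytic continuation. Now $P_3>0$ automatically, and $j_i=\cosh(\alpha_{i'}-\alpha_{i''})$.

Under the hypotheses of (b), let $n_2$ be the smallest charge. Then $m_2>m_1,m_3>0$. Consider (4.1) with ${\rm arccosh}$ in place of $\arccos$. The left side is smaller at $\rho=\min(m_1,m_3)$ and larger as $\rho\to0$, so there is a solution. Sections 4.2 and 4.3 then apply with $\tanh$ in place of $\tan$.

### 4.5 Holonomy and comparison of the metrics

The cone on $Y_n$ has holonomy in $G_2$. If the holonomy were smaller, the simply connected cone would have a parallel one-form [13]. Its radial component would be a nonzero function $f$ on $Y_n$ with $\nabla^2f=-fg$. The only critical points of such a function are nondegenerate extrema, which contradicts $b_2=2$. So the holonomy equals $G_2$.

The sphere $S_i$ is an $SU(2)$ orbit of radius $c$, evaluated at the corresponding vertex. Hence
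$${\rm Area}(S_i)=\frac{2\pi}{1+j_i}. \tag{4.5}$$
All three areas exceed $\pi$ in case (a), and all three are less than $\pi$ in case (b). For distinct $n_i$ the singular set is a nonempty union of these spheres, so the two metrics are not isometric.

Finally, suppose one of these links were a twistor space. The canonical Hermitian connection of a twistor space has holonomy of rank two, so it has at most three parallel complex line fields. The vertical bundle is one of them. Hence $SU(2)\times U(1)$ preserves the fibration and commutes with the antipodal map.

That map then permutes the three $S_i$ and preserves at least one. Over a fixed surface in the base, the fixed points of $U(1)$ form two sections, which the antipodal map exchanges. So the preserved sphere must be a fibre. In the normalisation (3.1) fibres have area $\pi$ [4], contradicting (4.5).

Together with point (5) of section 2, this completes the proof of the Theorem. ∎

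**The $A_1$ example.** For $n=(1,2,1)$ we have $m=(1,0,1)$ and $\rho=\sqrt2$. So the $G_2$ metric on the cone over $\mathbf P(T^*\mathbf{WCP}^2_{1,2,1})$ is given by (3.11) with
$$(\alpha_1,\alpha_2,\alpha_3)=(\pi/4,\ 0,\ -\pi/4),\qquad\kappa=\tfrac12 .$$
Its link has one sphere of $A_1$ singularities, of area $2\pi$.

## 5 Discussion and conclusion

We have shown that the cone on $Y_n$ has a metric of holonomy $G_2$ for every positive triple $n$. This proves the claim of [6] for $A_1$ and extends it to $\mathbf P(T^*\mathbf{WCP}^2_{r,s,s})$ for all $r,s$. It also supplies the metrics missing from [7] for three unequal stacks, and shows that the space $Y_n$ need not determine its $G_2$ cone metric.

Reduction along $U(1)$ gives three stacks of D6-branes through the origin of $\mathbf R^6$. The duality arguments of [1,2,7], which we have not rederived, then predict gauge group $SU(n_1)\times SU(n_2)\times SU(n_3)$ with chiral matter
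$$(\mathbf n_1,\bar{\mathbf n}_2,\mathbf 1)+(\mathbf 1,\mathbf n_2,\bar{\mathbf n}_3)+(\bar{\mathbf n}_1,\mathbf 1,\mathbf n_3).$$

Our construction requires all $n_i>0$. It does not cover triples with a zero entry or with mixed signs, which arise in the triholomorphic unfoldings of [2]. Nor does it cover the Cartan matrices of higher rank in [6].

## References

[1] M. Atiyah and E. Witten, *M-theory dynamics on a manifold of $G_2$ holonomy*, hep-th/0107177.

[2] B. Acharya and E. Witten, *Chiral fermions from manifolds of $G_2$ holonomy*, hep-th/0109152.

[3] K. Galicki and H. B. Lawson, *Quaternionic reduction and quaternionic orbifolds*, Math. Ann. 282 (1988) 1.

[4] R. Bryant and S. Salamon, Duke Math. J. 58 (1989) 829; G. Gibbons, D. Page and C. Pope, Commun. Math. Phys. 127 (1990) 529.

[5] L. Anguelova and C. I. Lazaroiu, *M-theory compactifications on certain 'toric' cones of $G_2$ holonomy*, hep-th/0204249.

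[6] A. Belhaj, *Manifolds of $G_2$ holonomy from $N=4$ sigma model*, hep-th/0201155.

[7] P. Berglund and A. Brandhuber, *Matter from $G_2$ manifolds*, hep-th/0205184.

[8] L. Foscolo and M. Haskins, *New $G_2$ holonomy cones and exotic nearly Kähler structures on the 6-sphere and the product of a pair of 3-spheres*, arXiv:1501.07838.

[9] J. Madnick, *Nearly-Kähler 6-manifolds of cohomogeneity two: local theory*, arXiv:1710.05254.

[10] Y. Zhou, *A gluing construction for nearly Kähler and nearly parallel $G_2$-structures*, arXiv:2612.29430.

[11] S. Chiossi and S. Salamon, *The intrinsic torsion of $SU(3)$ and $G_2$ structures*, math/0202282.

[12] N. Hitchin, *Stable forms and special metrics*, math/0107101.

[13] R. Bryant, *Metrics with exceptional holonomy*, Ann. of Math. 126 (1987) 525.
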